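\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calRD}{\mathcal{R}_{\downarrow}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Left}{\operatorname{left}}
\newcommand{\Right}{\operatorname{right}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Independent sets and hitting sets of bicolored rectangular families
in almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given point sets $A,B$ of total size $n$ and a region $\calZ$, consider the
axis-parallel rectangles inside $\calZ$ with bottom-left corner in $A$ and
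top-right corner in $B$. Soto and Telha showed that a maximum independent set
and a minimum hitting set of this family have equal size, and computed both in
$O(n^{2.5}\sqrt{\log n})$ time with $O(n^2)$ tests of containment in $\calZ$.
With current flow algorithms their method takes $n^{2+o(1)}$ time. We give a
deterministic algorithm that takes $n^{1+o(1)}$ time and makes $O(n\log n)$
tests, and we prove that $\Omega(n\log n)$ tests are necessary. It follows that
minimum bases of interval families, minimum rectangle covers of vertically
convex polygons, and biclique covers and jump numbers of two-directional
orthogonal ray graphs can be found in almost-linear time. The algorithm extends
to hitting sets with separable costs, and to the cylinder and the torus. We also
disprove the conjecture of Soto and Telha that corner-free intersection families
have linear size.
\end{abstract}

\section{Introduction}

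For a finite family of closed axis-parallel rectangles, the \emph{maximum
independent set} problem (MIS) asks for as many pairwise disjoint members as
possible. The \emph{minimum hitting set} problem (MHS) asks for as few points as
possible that together meet all members. Both problems are NP-hard~\cite{FPT},
and their optima can differ. Even Wegner's conjecture, that the second optimum
is less than twice the first, was recently refuted~\cite{AGRR}.

Soto and Telha~\cite{ST} studied a broad class on which the optima coincide. The
\emph{bicolored rectangular family} (BRF) $\calR(A,B,\calZ)$ consists of the
rectangles that lie in a set $\calZ\subseteq\RR^2$ and have their bottom-left
corner in $A$ and their top-right corner in $B$. The input lists the
$n=|A|+|B|$ points, and an oracle tells whether a given rectangle lies in
$\calZ$. Their main result is an algorithm that returns an independent set and a
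hitting set of the same size. It makes $O(n^2)$ oracle calls and takes
$O(n^{2.5}\sqrt{\log n})$ time, or $O((n\log n)^\omega)$ time with
randomization, where $\omega$ is the matrix multiplication exponent.

The matching step of that algorithm can now be carried out with almost-linear
time flow algorithms~\cite{CKL,BCK}, which gives $n^{2+o(1)}$ time overall. This
substitution can give no more, because the algorithm inspects all pairs in
$A\times B$ and builds a graph that may have $\Omega(n^2)$ edges. To our
knowledge, no subquadratic algorithm was known even when $\calZ=\RR^2$ and $A$
lies on an antidiagonal line. That case is the interval problem of
Gy\H{o}ri~\cite{Gy}, for which the $O(n^2)$ bound goes back to Franzblau and
Kleitman~\cite{FK}; see also Knuth~\cite{Kn}.

\subsection{Main results}

We compute a MIS and a MHS of any BRF deterministically in $n^{1+o(1)}$ time,
with at most $3n\lceil\log_2n\rceil$ oracle calls (Theorem~\ref{thm:main}).
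The algorithm solves one maximum flow problem with $O(n\log^2n)$ arcs, and the
rest of it takes $O(n\log^3n)$ time. A purely combinatorial variant runs in
$O(n^{3/2}\log^{5/2}n)$ time.

A BRF can have $\Omega(n^2)$ inclusionwise minimal members, so we cannot list
them. The main new step is a divide-and-conquer procedure that finds a maximal
\emph{corner-free intersection} (c.f.i.) family of minimal members in
$O(n\log n)$ time (Theorem~\ref{thm:skeleton}).

This step is optimal in two senses. First, c.f.i.\ families can have
$\Omega(n\log n)$ members (Proposition~\ref{prop:large}), which disproves
Conjecture~4.9 of~\cite{ST}. Second, even a randomized algorithm needs
$\Omega(n\log n)$ oracle calls just to decide whether a BRF is empty
(Theorem~\ref{thm:oracle}).

\subsection{Biclique covers, interval bases and polygon covers}

Several classical problems reduce to BRFs with $\calZ=\RR^2$. We obtain
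almost-linear time algorithms for the minimum biclique cover, the maximum
cross-free matching and the jump number of a two-directional orthogonal ray
graph, given its geometric representation. Here time is measured in the number
of vertices, not edges. The same bound holds for a minimum basis of a family of
intervals and for a minimum rectangle cover of a vertically convex polygon
(Corollary~\ref{cor:apps}).

\subsection{Additional results for weights and surfaces}

If a point $(x,y)$ costs $f(x)+g(y)$, for polynomially bounded nonnegative
integer functions $f$ and $g$, we find a cheapest hitting set in $n^{1+o(1)}$
time (Theorem~\ref{thm:cost}). We also solve MIS and MHS within this bound on
the cylinder and the torus (Theorem~\ref{thm:torus}). Extending the planar
algorithm to these surfaces was left for future work in~\cite{ST}.

\subsection{Relation with other works}

The min-max equality is not new: it is proved in~\cite{ST} and also follows from
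a theorem of Frank and Jord\'an~\cite{FJ}. We keep the plan of Frank~\cite{Fr}
and of Soto and Telha, which is to choose a c.f.i.\ family, apply Dilworth's
theorem to it, and repair the hitting set by flips. They choose the family
greedily. We rely on an insight of Frank and V\'egh~\cite{FV}, from the setting
of set-pairs, that any maximal choice works. Solving a geometric matching
problem by a flow in a compressed network is also a known
technique~\cite{FM,CCCK}. Section~\ref{sec:discussion} gives more details.

\section{Preliminaries}

We write $p=(p_x,p_y)$ for points, $p\le q$ for the coordinatewise order, and
$[n]=\{1,\dots,n\}$. Rectangles are closed, axis-parallel and possibly
degenerate. The projections of a rectangle $R$ onto the axes are $R_x$ and
$R_y$. For $a\le b$, let $\Gamma(a,b)=[a_x,b_x]\times[a_y,b_y]$.

\subsection{Bicolored rectangular families}

Throughout the paper,
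\[
\calR=\calR(A,B,\calZ)=\{\Gamma(a,b): a\in A,\ b\in B,\ a\le b,\
\Gamma(a,b)\subseteq\calZ\},\qquad n=|A|+|B|\ge2.
\]
The oracle accepts any rectangle $Q$, whether or not its corners are in
$A\cup B$, and reports whether $Q\subseteq\calZ$. In running times a call counts
as one step.

As in~\cite{ST}, we assume \emph{general position}: $A$ and $B$ are disjoint
subsets of $[n]^2$, and no two points share a row or a column. To achieve this
in $O(n\log n)$ time, replace coordinates by ranks, placing points of $A$ before
points of $B$ in ties. This preserves the relations $a\le b$. It therefore
preserves intersections, since $\Gamma(a,b)$ meets $\Gamma(a',b')$ exactly when
$a\le b'$ and $a'\le b$. Linear interpolation on each axis gives a map $\Phi$
from $[1,n]^2$ back to the original plane that sends rectangles onto rectangles.
We replace $\calZ$ by $\Phi^{-1}(\calZ)$. One new oracle call costs one old
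call, and $\Phi$ carries an independent set and a hitting set of equal size to
such a pair for the original instance.

Let $\calRD$ consist of the members $\Gamma(a,b)$ of $\calR$ that contain no
point of $A\cup B$ besides $a$ and $b$. By general position, it is equivalent to
require that the interior contain no point of $A\cup B$. These are the
inclusionwise minimal members, so a set that hits $\calRD$ also hits $\calR$.

Two rectangles have a \emph{corner intersection} if one of them has a corner in
the interior of the other. A subfamily of $\calRD$ with no corner intersection
is a \emph{c.f.i.\ family}. Borrowing a term from~\cite{FV}, we call an
inclusionwise maximal c.f.i.\ family a \emph{skeleton}. Define a partial order
by
\[
R\preceq S\quad\Longleftrightarrow\quad R_x\subseteq S_x\text{ and }
S_y\subseteq R_y .
\]
Comparable rectangles intersect but have no corner intersection. The next lemma
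collects some observations that are also used in~\cite{ST}.

\begin{lemma}\label{lem:pair}
Two intersecting members of $\calRD$ that are not comparable can be written as
$R=\Gamma(a,b)$ and $S=\Gamma(a',b')$ with
\begin{equation}\label{eq:cross}
a_x<a'_x<b_x<b'_x,\qquad a'_y<a_y<b'_y<b_y .
\end{equation}
Each of them has a corner in the interior of the other. The rectangles
$\Gamma(a',b)$ and $\Gamma(a,b')$ belong to $\calRD$ and are comparable with
both $R$ and $S$. They lie in $R\cup S$, and their interiors lie in the union of
the interiors of $R$ and $S$.
\end{lemma}

\begin{proof}
Name the rectangles so that $a_x\le a'_x$. As they intersect, both $a$ and $a'$
are at most both $b$ and $b'$. If $a\ne a'$ then $a'_y<a_y$, since otherwise
$a'\in R$. In the same way, if $b\ne b'$ then one of these points is above and
to the left of the other. If $b'_x\le b_x$ we get $S\preceq R$. Hence
$b_x<b'_x$ and $b'_y<b_y$. Now $a=a'$ would give $R\preceq S$,
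so~\eqref{eq:cross} holds.

The geometric assertions follow from~\eqref{eq:cross}. Finally,
$R\cup S\subseteq\calZ$ contains no point of $A\cup B$ other than $a,a',b,b'$,
and each of the two new rectangles contains only two of these four points.
\end{proof}

Thus two members of a c.f.i.\ family intersect if and only if they are
comparable. Also, $R,K\in\calRD$ have a corner intersection if and only if the
interior of $R$ contains a corner of $K$.

\subsection{Chains, matchings and flows}\label{sub:chains}

Let $\calK$ be a c.f.i.\ family with $k$ members. The bipartite graph $G_\calK$
has vertices $K^+$ and $K^-$ for each $K\in\calK$, and an edge $R^+S^-$ whenever
$R\prec S$. Following Fulkerson~\cite{Fu}, we read a matching edge $R^+S^-$ as
saying that $S$ comes right after $R$ in a chain. This is a bijection between
the matchings $M$ and the partitions of $\calK$ into chains, and $M$ gives
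$k-|M|$ chains. The members of a chain with first element $R$ and last element
$S$ have intersection $R_x\times S_y$.

\begin{lemma}\label{lem:dilworth}
Given a matching $M$ and a stable set $U$ of $G_\calK$ with $|U|=2k-|M|$, we can
find in $O(k)$ time an independent set $I\subseteq\calK$ and a hitting set
$H\subseteq[n]^2$ of $\calK$ with $|I|=|H|$.
\end{lemma}

\begin{proof}
Let $H$ contain a grid point from the intersection of each chain. The family
$I=\{K:K^+,K^-\in U\}$ is an antichain, hence independent. Therefore
$|H|\ge|I|\ge|U|-k=k-|M|\ge|H|$.
\end{proof}

We use the following two results. In the first, integrality can be ensured by
deterministic flow rounding in $O(m\log m)$ time~\cite{KP}.

\begin{theorem}[van den Brand et al.~\cite{BCK}]\label{thm:flow}
In a network with $m$ arcs and polynomially bounded integer capacities, demands
and costs, an integral maximum flow or minimum-cost flow can be computed
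deterministically in $m^{1+o(1)}$ time.
\end{theorem}

\begin{theorem}[Imai and Asano~\cite{IA}]\label{thm:segments}
Given $N$ horizontal and vertical segments, no two parallel ones intersecting, a
maximum matching and a maximum stable set of their intersection graph can be
computed in $O(N^{3/2}\log N)$ time.
\end{theorem}

\section{A flipping procedure for arbitrary skeletons}\label{sec:flip}

This section shows how to turn a hitting set of any skeleton into a hitting set
of $\calR$. It is a geometric form of the argument of Frank and
V\'egh~\cite{FV}. We give the proof because we need to know that two easily
located flips per rectangle suffice.

Let $H$ be a finite multiset of points of $\RR^2$. To \emph{flip} two points
$p\le q$ of $H$ is to replace them by $(p_x,q_y)$ and $(q_x,p_y)$. If $p=q$,
nothing changes. A flip preserves the multiset of $x$-coordinates and the
multiset of $y$-coordinates of $H$.

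\begin{lemma}[{cf.\ \cite[Lemma~4.1]{ST}}]\label{lem:flip}
Suppose that $p\le q$ both lie in some $K\in\calRD$. Then every $R\in\calRD$
that is hit before flipping $p$ and $q$ is also hit afterwards.
\end{lemma}

\begin{proof}
Suppose that $R=\Gamma(a,b)$ contains neither new point. If $p\in R$, then
$p_x\le b_x<q_x$ and $p_y\le b_y<q_y$. So $b$ is a point of $B$ in $K$ other
than its top-right corner, which is impossible. If $q\in R$, then in the same
way $a$ is a point of $A$ in $K$ other than its bottom-left corner. Hence $R$
contains neither $p$ nor $q$.
\end{proof}

If $H$ hits $K$, we \emph{process} $K$ by the following two steps.
\begin{enumerate}
\item[(i)] Flip a lowest point $p$ and a rightmost point $q$ of $H\cap K$.
\item[(ii)] Flip a leftmost point $p$ and a highest point $q$ of the updated
multiset $H\cap K$.
\end{enumerate}
In each step, the choice of the two points guarantees that $p\le q$.

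\begin{theorem}\label{thm:flip}
Let $H$ hit a skeleton $\calK$. After each member of $\calK$ has been processed
once, in any order, $H$ hits $\calR$.
\end{theorem}

\begin{proof}
Let the order be $K_1,\dots,K_k$. Let $\calF_j$ consist of the members of
$\calRD$ whose interior contains no corner of $K_{j+1},\dots,K_k$. Then
$\calF_0=\calK$ by maximality, and $\calF_k=\calRD$. We show by induction that
$H$ hits $\calF_j$ once $K_1,\dots,K_j$ have been processed.

By Lemma~\ref{lem:flip}, it suffices to consider
$R\in\calF_j\setminus\calF_{j-1}$. This rectangle has a corner intersection with
$K=K_j$. Write the two as $\Gamma(a,b)$ and $\Gamma(a',b')$, in the order that
satisfies~\eqref{eq:cross}. Both are in $\calF_j$, so by Lemma~\ref{lem:pair}
the rectangles $S=\Gamma(a',b)$ and $T=\Gamma(a,b')$ are in $\calF_j$. Being
comparable with $K$, they are even in $\calF_{j-1}$. Hence $S$ and $T$ are hit
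throughout the processing of $K$. They lie in $R\cup K$, so as long as $R$ is
not hit, $H$ has a point in $S\cap K$ and a point in $T\cap K$.

Suppose first that $K=\Gamma(a,b)$. If $R$ is not hit just before step~(i), then
the points chosen there satisfy $a'_x\le q_x\le b_x$ and $a_y\le p_y\le b'_y$.
The new point $(q_x,p_y)$ lies in $R$.

Suppose next that $K=\Gamma(a',b')$. If $R$ is not hit just before step~(ii),
then the points chosen there satisfy $a'_x\le p_x\le b_x$ and
$a_y\le q_y\le b'_y$. The new point $(p_x,q_y)$ lies in $R$.

In both cases $R$ remains hit from then on, by Lemma~\ref{lem:flip}.
\end{proof}

\section{An almost-linear algorithm for MIS and MHS of a BRF}\label{sec:alg}

The algorithm builds a skeleton, solves both problems on it, and applies
Theorem~\ref{thm:flip}. Since any skeleton will do, we build one that suits
divide and conquer.

For integers $l\le r$, let $\calRD[l,r]=\{R\in\calRD:R_x\subseteq[l,r]\}$. The
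call $\textsc{Skeleton}(l,r)$ will return a maximal c.f.i.\ subfamily of
$\calRD[l,r]$. For $l<r$, put $m=\lfloor(l+r)/2\rfloor$ and
$\lambda=m+\frac12$. We first recurse on $[l,m]$ and on $[m+1,r]$. It remains to
add rectangles that cross the line $x=\lambda$.

The \emph{obstacles} of the call are the points of $A\cup B$ in columns
$l,\dots,r$ and the corners of the rectangles returned by the two recursive
calls. They stay fixed during the rest of the call. A rectangle is \emph{free}
if it lies in $\calZ$ and has no obstacle in its interior. Put
\[
A'=\{a\in A:l\le a_x\le m\},\qquad B'=\{b\in B:m<b_x\le r\}.
\]
A \emph{candidate} is a free rectangle $\Gamma(a,b)$ with $a\in A'$, $b\in B'$
and $a_y<b_y$. By Lemma~\ref{lem:pair}, the candidates are exactly the members
of $\calRD[l,r]$ that cross the line and have no corner intersection with a
rectangle from the recursive calls. We test a rectangle through its two halves,
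\[
\Left(a,b)=[a_x,\lambda]\times[a_y,b_y],\qquad
\Right(a,b)=[\lambda,b_x]\times[a_y,b_y].
\]
No obstacle lies on the line, so $\Gamma(a,b)$ is free if and only if both
halves are. Moreover, subrectangles of free rectangles are free. A left half
that is not free therefore rules out $a$ for every higher $b$, and a right half
that is not free rules out $b$ for every lower $a$. Algorithm~\ref{alg} uses
this to select candidates in a single scan.

\begin{algorithm}[ht]
\caption{$\textsc{Skeleton}(l,r)$}\label{alg}
\begin{algorithmic}[1]
\State If $l=r$, return $\emptyset$.
\State $\calK\gets\textsc{Skeleton}(l,m)\cup\textsc{Skeleton}(m+1,r)$.
\State Fix the obstacles and create an empty stack.
\For{each $p\in A'\cup B'$, from bottom to top}
  \If{$p\in A'$}
    \State Push $p$.
  \Else
    \State $b\gets p$ and $a^*\gets\mathrm{nil}$. \Comment{The round of $b$.}
    \While{the stack has a top element $a$ and $\Right(a,b)$ is free}
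      \State Pop $a$.
      \State If $\Left(a,b)$ is free, add $\Gamma(a,b)$ to $\calK$ and set
      $a^*\gets a$.
    \EndWhile
    \State If $a^*\ne\mathrm{nil}$, push $a^*$.
  \EndIf
\EndFor
\State Return $\calK$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:scan}
Algorithm~\ref{alg} returns a maximal c.f.i.\ subfamily of $\calRD[l,r]$.
\end{lemma}

\begin{proof}
We use induction on $r-l$. Rectangles from different recursive calls are
disjoint, and the scan adds only candidates. It is thus enough to show that the
added candidates form a maximal c.f.i.\ family of candidates. The stack is
always sorted by height, with the highest point on top. A point that is popped
in a round and not pushed back at its end never returns; we say it is
\emph{discarded}.

Suppose that two added rectangles $\Gamma(a,b)$ and $\Gamma(a',b')$
satisfy~\eqref{eq:cross}, so that $a'_y<a_y<b'_y<b_y$. The point $a$ is pushed
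before the round of $b'$ and is still present in the later round of $b$. Hence
it is on the stack, above $a'$, when the round of $b'$ starts. In that round it
is popped before $a'$, and $a^*$ ends as $a'$ or a lower point. So $a$ is
discarded, a contradiction. The added rectangles therefore form a c.f.i.\
family.

Now let $\Gamma(a,b)$ be a candidate that is not added. Suppose that $a$ is on
the stack when the round of $b$ starts. Every $a''$ above it satisfies
$\Right(a'',b)\subseteq\Right(a,b)$, so the loop reaches $a$ and adds
$\Gamma(a,b)$, a contradiction. Thus $a$ was discarded in the round of some $b'$
with $a_y<b'_y<b_y$. As $\Left(a,b')\subseteq\Left(a,b)$ is free, $a^*$ was set
to $a$ in that round. Since $a$ was not pushed back, the same round added some
$\Gamma(a',b')$ with $a'_y<a_y$. This rectangle meets $\Gamma(a,b)$ on the line
$x=\lambda$, and their $y$-projections are not nested. By Lemma~\ref{lem:pair}
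they have a corner intersection. This proves maximality.
\end{proof}

\begin{theorem}\label{thm:skeleton}
A skeleton with at most $n\lceil\log_2n\rceil$ members can be computed in
$O(n\log n)$ time with at most $3n\lceil\log_2n\rceil$ oracle calls.
\end{theorem}

\begin{proof}
Run $\textsc{Skeleton}(1,n)$, and consider the scan of a call with
$s=r-l+1\ge2$ columns. Each scanned point causes at most one push. So there are
at most $s$ pops, and at most $s$ rectangles are added. There are two freeness
tests per pop and at most one further test per round, hence at most $3s$ tests.
Each uses one oracle call.

The obstacles can be checked in constant time per test. Every obstacle lies in
the row of a point of $A\cup B$, in columns $l,\dots,r$ and on the same side of
the line. For each such point we maintain the least and the greatest
$x$-coordinate of an obstacle in its row. These values are updated after each
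scan, in constant time per added rectangle.

Before the scan, list the $s$ points by height, by merging the lists from the
recursive calls. In this order, form an array holding the greatest value for
each point left of the line, and $-\infty$ for the other points. Then
$\Left(a,b)$ has an obstacle in its interior exactly when some entry strictly
between the positions of $a$ and $b$ exceeds $a_x$. This is a range maximum
query, which takes $O(1)$ time after $O(s)$ preprocessing~\cite{BF}. Right
halves are symmetric.

The call thus takes $O(s)$ time outside its recursive calls. The values of $s$
over all calls with $s\ge2$ add up to at most $n\lceil\log_2n\rceil$.
\end{proof}

\subsection{Implementation of the matching and flipping steps}

Let $\calK$ be the skeleton just computed, and let $k=|\calK|$. The graph
$G_\calK$ can have $\Omega(n^2)$ edges, so we represent it implicitly.

\begin{lemma}\label{lem:order}
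Let $R=\Gamma(a,b)$ and $S=\Gamma(a',b')$ be in $\calK$. Then $R\prec S$ if and
only if both of the following hold:
\begin{enumerate}
\item[(a)] $a_x\in S_x$;
\item[(b)] either $a'_y$ is an interior point of $R_y$, or $a'=a$ and $S$ is
strictly wider than $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\prec S$, then (a) holds and $a_y\le a'_y<b_y$. If $a'_y=a_y$, general
position gives $a'=a$ and $b'_x>b_x$. Conversely, (a) and (b) put the point
$(a_x,a'_y)$ in $R\cap S$, so $R$ and $S$ are comparable. Each alternative
in~(b) excludes $S\preceq R$.
\end{proof}

Number the members of $\calK$ as $K_1,\dots,K_k$ by increasing height of the
bottom side, breaking ties by increasing width. For fixed $R$, the indices of
the rectangles $S$ satisfying~(b) form an interval $J(R)$, which can be found by
binary search.

\begin{lemma}\label{lem:dag}
In $O(n+k\log n)$ time we can build an acyclic digraph $D$ with $O(k\log n)$
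arcs in which each $K^+$ is a source, each $K^-$ is a sink, and $R^+$ reaches
$S^-$ if and only if $R\prec S$. Every path of $D$ has $O(\log n)$ arcs.
\end{lemma}

\begin{proof}
Take a balanced binary tree with leaves $1,\dots,k$, directed away from the
root. For $x=0,1,\dots,n$ we make a version of this tree in which leaf $j$ has
an arc to $K_j^-$ exactly when $x\in(K_j)_x$. As $x$ increases, each leaf
changes at most twice. We carry out a change by copying the path from the root
to that leaf and sharing all other subtrees, as in~\cite{SaT}. This creates
$O(\log n)$ nodes and arcs and leaves earlier versions intact.

For $R=\Gamma(a,b)\in\calK$, add arcs from $R^+$ to $O(\log n)$ nodes of version
$a_x$ whose leaf sets partition $J(R)$. Then $R^+$ reaches $K_j^-$ exactly when
$j\in J(R)$ and $a_x\in(K_j)_x$. Now apply Lemma~\ref{lem:order}.
\end{proof}

We turn $D$ into a network $N$. Give each arc of $D$ capacity $k+1$, add a
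source $s$ and a sink $t$, and add arcs $sK^+$ and $K^-t$ of capacity $1$ for
all $K\in\calK$. Every matching of $G_\calK$ can be routed as a flow in $N$.
Conversely, an integral flow splits into at most $k$ paths in $O(k\log n)$ time,
and these paths define a matching. We can now prove the main result.

\begin{theorem}\label{thm:main}
A maximum independent set and a minimum hitting set of $\calR(A,B,\calZ)$, of
equal size, can be computed deterministically with at most
$3n\lceil\log_2n\rceil$ oracle calls, in $O(n\log^3n)$ time plus the time for
one maximum flow with $O(n\log^2n)$ arcs. In particular, the running time is
\[
n^{1+o(1)}.
\]
Using Theorem~\ref{thm:segments} instead of Theorem~\ref{thm:flow}, it is
$O(n^{3/2}\log^{5/2}n)$.
\end{theorem}

\begin{proof}
Compute $\calK$ by Theorem~\ref{thm:skeleton}, so that $k=O(n\log n)$. Find an
integral maximum flow in $N$ and the corresponding matching $M$. Let $X$ be the
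set of nodes reachable from $s$ in the residual network. No arc of $D$ is
saturated, so none leaves $X$. Hence
\[
U=\{K^+:K^+\in X\}\cup\{K^-:K^-\notin X\}
\]
is stable in $G_\calK$. The arcs leaving $X$ correspond to the vertices of
$G_\calK$ outside $U$, and they form a minimum cut. Thus $|U|=2k-|M|$.
Lemma~\ref{lem:dilworth} gives an independent set $I$ and a hitting set $H$ of
$\calK$ of equal size. By Theorem~\ref{thm:flip}, processing $\calK$ turns $H$
into a multiset of $|I|$ points that hits $\calR$. No hitting set is smaller
than an independent set, so these points are distinct and both solutions are
optimal.

During the flips $H$ stays in $[n]^2$. Keep a fixed balanced binary tree over
the columns. At each node, store the points of $H$ in its columns in a balanced
search tree ordered by height. In $O(\log^2n)$ time this supports an insertion,
a deletion, or finding a lowest or highest point in a rectangle. A second
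structure, with the axes exchanged, finds leftmost and rightmost points. The
$2k$ flips therefore take $O(n\log^3n)$ time.

For the last claim, represent $K_j^-$ by the horizontal segment
$(K_j)_x\times\{j\}$. For $K_i=\Gamma(a,b)$, represent $K_i^+$ by the vertical
segment with $x$-coordinate $a_x+i/(k+1)$ that spans $J(K_i)$; if $J(K_i)$ is
empty, $K_i^+$ is an isolated vertex. Parallel segments are disjoint. Since
$a_x$ is not the right end of any $(K_j)_x$, Lemma~\ref{lem:order} shows that
the intersecting pairs are exactly the edges of $G_\calK$.
Theorem~\ref{thm:segments} then gives $M$ and $U$ in $O(k^{3/2}\log n)$ time,
and $|U|=2k-|M|$ by K\H{o}nig's theorem.
\end{proof}

\subsection{Lower bounds for $\calK$ and for the number of oracle calls}

Soto and Telha proved that c.f.i.\ subfamilies of $\calRD$ have $O(n\log n)$
members, and conjectured the bound $O(n)$ \cite[Conjecture~4.9]{ST}. We show
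that their upper bound is tight. The example is built from the bit-reversal
permutation, which is a standard source of lower bounds for binary search
trees~\cite{Wi,DHIKP}.

\begin{proposition}\label{prop:large}
For every $n=2^{d+1}$ with $d\ge1$, some BRF with $n$ points and $\calZ=\RR^2$
has a c.f.i.\ family of size $\frac n4(\log_2n-1)$.
\end{proposition}

\begin{proof}
For $u\in\{0,1\}^d$, put $X(u)=\sum_iu_i2^{d-i}$ and $Y(u)=\sum_iu_i2^{i-1}$.
Let $A$ and $B$ consist of the points
\[
a_u=(2X(u)+2,\,2Y(u)+2)\qquad\text{and}\qquad b_u=(2X(u)+1,\,2Y(u)+1),
\]
respectively. They are in general position in $[n]^2$. Whenever $v$ arises from
$u$ by changing one bit from $0$ to $1$, we have $a_u\le b_v$, and we take the
rectangle $\Gamma(a_u,b_v)$. This gives $d2^{d-1}=\frac n4(\log_2n-1)$
rectangles.

Every point of $A\cup B$, and every corner of one of these rectangles, has the
form $(2X(w)+\varepsilon,\,2Y(w')+\varepsilon')$, where
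$\varepsilon,\varepsilon'\in\{1,2\}$ and the strings $w,w'$ differ in at most
one position. Suppose that such a point is interior to $\Gamma(a_u,b_v)$, where
$u$ and $v$ differ in position $i$. Then
\[
X(u)<X(w)<X(v),\qquad Y(u)<Y(w')<Y(v).
\]
By the first pair of inequalities, $w$ agrees with $u$ before position $i$. As
$w\notin\{u,v\}$, it differs from $u$ somewhere after position $i$. By the
second pair, $w'$ agrees with $u$ after position $i$ and differs from it
somewhere before. So $w$ and $w'$ differ in at least two positions, a
contradiction. Hence our rectangles lie in $\calRD$ and have no corner
intersection.
\end{proof}

To derive a bound on oracle calls, we need one more property of skeletons.

\begin{lemma}\label{lem:private}
For every skeleton $\calK$ there are points $p_K$, $K\in\calK$, such that $p_K$
lies in $K$ and in no other member of $\calK$. For any such choice, the set
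$P=\{p_K:K\in\calK\}$ hits $\calR$.
\end{lemma}

\begin{proof}
Fix $K$ and consider the members $R\prec K$ of $\calK$. By general position,
each $R_x$ is a proper subinterval of $K_x$. Each $R_y$ contains $K_y$. So if
two of the intervals $R_x$ meet, then the two rectangles meet, and the intervals
are nested. The maximal ones among these intervals are thus disjoint, closed and
proper, and they cannot cover the connected set $K_x$. Choose $x\in K_x$ outside
all of them. Symmetrically, choose $y\in K_y$ outside $S_y$ for all members
$S\succ K$. Every other member that meets $K$ is comparable with it, so we can
take $p_K=(x,y)$.

Each member of $\calK$ contains exactly one point of $P$. Processing $\calK$
therefore leaves $P$ unchanged, and $P$ hits $\calR$ by Theorem~\ref{thm:flip}.
\end{proof}

\begin{theorem}\label{thm:oracle}
Let $A,B$ be the sets of Proposition~\ref{prop:large}. Suppose that a randomized
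algorithm decides whether $\calR(A,B,\calZ)$ is empty, with error probability at
most $1/3$ for every $\calZ$. Then in the worst case it makes at least
$\frac n{12}(\log_2n-1)$ oracle calls.
\end{theorem}

\begin{proof}
Extend the family of Proposition~\ref{prop:large} to a skeleton $\calK$ of
$\calR(A,B,\RR^2)$, and take $P$ from Lemma~\ref{lem:private}. The BRF with
region $\calZ_0=\RR^2\setminus P$ is empty. The BRF with region
$\calZ_K=\calZ_0\cup\{p_K\}$ contains $K$. A query $Q$ has different answers for
these two regions only if $Q\cap P=\{p_K\}$, in which case we say that it
\emph{probes} $K$. Each query probes at most one member of $\calK$.

If the algorithm makes at most $q$ calls, then its run on $\calZ_0$ probes some
$K$ with probability at most $q/|\calK|$. With the same random bits, the runs on
$\calZ_0$ and $\calZ_K$ agree unless the first one probes $K$. Their
probabilities of answering ``empty'' differ by at least $1/3$. Hence
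$q\ge|\calK|/3$.
\end{proof}

\section{Weighted hitting sets and BRFs on surfaces}

\subsection{Separable costs}

Finding an independent set of maximum weight in a BRF is NP-hard~\cite{ST}. On
the hitting side, we can handle costs that split into a column cost and a row
cost. These correspond to the node-induced costs studied for
set-pairs~\cite{FJ}.

\begin{theorem}\label{thm:cost}
Let $A\cup B\subseteq[n]^2$ be in general position, and let $f,g$ be
polynomially bounded nonnegative integer functions on $[n]$. A hitting set
$H\subseteq[n]^2$ of $\calR$ that minimizes $\sum_{p\in H}(f(p_x)+g(p_y))$ can
be computed deterministically in $n^{1+o(1)}$ time with $O(n\log n)$ oracle
calls.
\end{theorem}

\begin{proof}
Flips preserve the cost of a multiset, and removing repeated points does not
increase it. By Theorem~\ref{thm:flip}, it suffices to find a cheapest hitting
set of our skeleton $\calK$ and then process $\calK$.

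For $K\in\calK$, let $f(K)$ be the minimum of $f$ on $K_x\cap\ZZ$, and let
$g(K)$ be the minimum of $g$ on $K_y\cap\ZZ$. These are range minimum queries. A
cheapest grid point common to a chain with first element $R$ and last element
$S$ costs $f(R)+g(S)$. Any hitting set yields a partition into chains, by
assigning each rectangle to a point that hits it. By the bijection in
Section~\ref{sub:chains}, the optimum is therefore the minimum, over all
matchings of $G_\calK$, of
\[
\sum_{K^-\text{ unmatched}}f(K)+\sum_{K^+\text{ unmatched}}g(K).
\]
Add to $N$ an arc $st$ of capacity $k$. Give $sK^+$ cost $-g(K)$, give $K^-t$
cost $-f(K)$, and give all other arcs cost $0$. The cost of an integral flow of
value $k$ is the displayed sum for its matching, minus the constant
$\sum_K(f(K)+g(K))$. So Theorem~\ref{thm:flow} gives an optimal matching.
\end{proof}

\subsection{The cylinder and the torus}

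Now regard $A\cup B\subseteq[n]^2$, still in general position, as a subset of
the torus $(\RR/n\ZZ)^2$. For all $a\in A$ and $b\in B$, let $\Gamma(a,b)$ be
the product of the positively oriented arcs from $a_x$ to $b_x$ and from $a_y$
to $b_y$. We define $\calR$, $\calRD$, $\preceq$ and skeletons as before. The
cylinder is the special case in which $\calZ$ avoids the circle $y=\frac12$. A
\emph{lift} of a rectangle is a planar rectangle that projects bijectively onto
it.

\begin{lemma}\label{lem:chart}
If lifts of two members of $\calRD$ intersect, then they lie in a common planar
rectangle whose sides are shorter than $n$.
\end{lemma}

\begin{proof}
By symmetry, suppose that the union of the $x$-projections has length at least
$n$. Each projection is shorter than $n$, so we can write the lifts as
$\Gamma(a,b)$ and $\Gamma(a',b')$ with $a_x<a'_x\le b_x<a_x+n\le b'_x$. The
$y$-projections meet, so $a'_y\in[a_y,b_y]$ or $a_y\in[a'_y,b'_y]$. In the first
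case $a'\in\Gamma(a,b)$, and in the second $a+(n,0)\in\Gamma(a',b')$. Either
way, a member of $\calRD$ contains a point of $A$ other than its bottom-left
corner, a contradiction.
\end{proof}

\begin{theorem}\label{thm:torus}
On the cylinder and on the torus, a maximum independent set and a minimum
hitting set of a BRF can be computed deterministically in $n^{1+o(1)}$ time with
$O(n\log n)$ oracle calls.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chart}, any two intersecting members of $\calRD$ can be
examined inside a planar rectangle that projects injectively to the torus. Hence
Lemmas~\ref{lem:pair}, \ref{lem:flip} and~\ref{lem:order} remain valid, and so
does Lemma~\ref{lem:dilworth}. When processing $K$, we compare points by their
positions in a lift of $K$. The coordinate comparisons in the proof of
Theorem~\ref{thm:flip} take place inside the union of two intersecting members,
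so that theorem also remains valid.

We next construct a skeleton. Each $\Gamma(a,b)\in\calRD$ has a lift with
corners $a\in[n]^2$ and $b+\tau$, for a unique \emph{type} $\tau\in\{0,n\}^2$.
Two members of the same type intersect if and only if these lifts do. Indeed, on
an axis where $\tau$ is $0$, both lifted projections lie in $[1,n]$, and on an
axis where $\tau$ is $n$, both contain $n+\frac12$. By Lemma~\ref{lem:chart},
the same equivalence holds for corner intersections.

Call $(b_x+\frac12,a_y-\frac12)$ and $(a_x-\frac12,b_y+\frac12)$ the
\emph{guards} of $K=\Gamma(a,b)$. The arcs of any $R\in\calRD$ start at
coordinates of points of $A$ and end at coordinates of points of $B$. So $R$
contains a guard exactly when its interior contains the adjacent corner of $K$.
The other two corners of $K$ are never interior to $R$. Thus $R$ has a corner
intersection with $K$ if and only if it contains a guard of $K$.

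Treat the four types in turn. For type $\tau$, obtain $\calZ_\tau$ from the
planar preimage of $\calZ$ by deleting
\begin{itemize}
\item all lifts of points of $A\cup B$ that are not in $A\cup(B+\tau)$, and
\item all lifts of guards of the rectangles chosen for earlier types.
\end{itemize}
A member of $\calR(A,B+\tau,\calZ_\tau)$ with bottom-left corner $a$ has sides
shorter than $n$, because $a+(n,0)$ and $a+(0,n)$ were deleted. The minimal
members of this planar BRF therefore correspond exactly to the members of
$\calRD$ of type $\tau$ that have no corner intersection with an earlier choice.
We choose a skeleton of this planar BRF by Theorem~\ref{thm:skeleton}. Together,
the four choices form a skeleton of $\calR$ with $O(n\log n)$ members.

A query to $\calZ_\tau$ lies in $[1,2n]^2$. It takes $O(1)$ calls to the oracle
for $\calZ$ and one emptiness query among the $O(n\log n)$ deleted points in
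that square. A range tree answers the latter in $O(\log^2n)$ time.

We finish as in Theorem~\ref{thm:main}. Now $J(R)$ is a union of at most two
intervals, each leaf in Lemma~\ref{lem:dag} changes at most three times, and
each range query on $H$ splits into at most four planar queries. These changes
affect only constant factors.
\end{proof}

\section{Discussion}\label{sec:discussion}

We first spell out the consequences announced in the introduction. The
reductions are known~\cite{Gy,FK,ST}, and only the running times are new. A
\emph{two-directional orthogonal ray graph} is a bipartite graph on point sets
$A$ and $B$ in which $a$ is adjacent to $b$ when $a\le b$. Convex bipartite
graphs and interval bigraphs are of this form. A \emph{basis} of an interval
family $\calF$ is a family of intervals such that each member of $\calF$ is a
union of some of them.

\begin{corollary}\label{cor:apps}
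Each of the following can be computed deterministically in $n^{1+o(1)}$ time:
\begin{enumerate}
\item[(a)] a minimum biclique cover, a maximum cross-free matching and the jump
number of a two-directional orthogonal ray graph given by $n$ points, where the
biclique $\{a:a\le p\}\times\{b:p\le b\}$ is reported as the point $p$;
\item[(b)] a minimum basis of a family of at most $n$ intervals of $[n]$;
\item[(c)] a minimum cover by axis-parallel rectangles of a vertically convex
rectilinear polygon with $n$ vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), Soto and Telha~\cite[Section~1.2]{ST} show that the first two problems
are MHS and MIS for $\calR(A,B,\RR^2)$, and that the second determines the jump
number.

For (b), put $(i,-i)$ in $A$ for each $i\in[n]$, and put $(r,-l)$ in $B$ for
each interval $[l,r]$ of the family. A grid point $(x,y)$ hits the rectangle
defined by these two points exactly when $i\in[-y,x]\subseteq[l,r]$. So hitting
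sets correspond to bases.

For (c), vertical lines through the vertices cut the polygon into $O(n)$
rectangular columns. A horizontal line that avoids the vertices meets the
polygon in maximal runs of consecutive columns. Each column enters and leaves an
upward sweep once, so there are $O(n)$ distinct runs, and they can be listed in
$O(n\log n)$ time. A cover by maximal rectangles projects to a basis of the
runs. Conversely, a minimum basis gives a cover: over each of its intervals,
take the tallest rectangle inside the polygon, found by range minimum and
maximum queries. Now apply~(b).
\end{proof}

The three-stage plan of our algorithm comes from Frank's constructive proof of
Gy\H{o}ri's theorem~\cite{Fr}, which also treats intervals on a circle.
Bencz\'ur, F\"orster and Kir\'aly~\cite{BFK} studied its implementation, and
Soto and Telha carried it over to BRFs. Soto and Telha also split a c.f.i.\
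family along a hierarchy of vertical lines, in order to bound its size.
Algorithm~\ref{alg} uses such a hierarchy to construct the family, and this is
what removes the enumeration of $A\times B$. The network of Lemma~\ref{lem:dag}
plays the role that biclique covers play for Feder and Motwani~\cite{FM} and for
Cabello, Cheng, Cheong and Knauer~\cite{CCCK}. The latter authors combine them
with almost-linear time flows to match points to rectangles. Finally, c.f.i.\
families are a bicolored version of the sets of ``independent rectangles'' that
Demaine et al.~\cite{DHIKP} use to bound the cost of binary search trees. This
analogy suggested Proposition~\ref{prop:large}.

We do not know whether the factor $n^{o(1)}$ in Theorem~\ref{thm:main} can be
made polylogarithmic. Our proof reduces BRFs, with polylogarithmic overhead, to
the segment problem of Theorem~\ref{thm:segments}, and there is also a reduction
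in the other direction. Extend the segments slightly so that no endpoint lies on
another segment. Let $\calZ$ be their union, let $A$ contain their left and
bottom endpoints, and let $B$ contain the other endpoints. The resulting BRF is
exactly the set of segments, its oracle is a binary search, and the points of a
minimum hitting set that lie on two segments contain a maximum matching, which
is found by assigning each segment to one point that hits it. Hence BRFs admit
an $O(n\operatorname{polylog}n)$ time algorithm if and only if the segment
problem does.

\end{document}
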